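\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tod}{\stackrel{\mathcal{D}}{\longrightarrow}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A short proof of the limit theory for isolated and extreme points
in hyperbolic random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fountoulakis and Yukich found the asymptotic mean and variance of the numbers
of isolated and extreme points in the hyperbolic random geometric graph with
curvature parameter $\alpha>1/2$. They showed that the number of extreme points
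is always asymptotically normal, while the number of isolated points is so for
$\alpha>1$ but not for $\alpha<1$. We give a short proof of all these results
from the Mecke formula, dominated convergence and Lyapunov's central limit
theorem. The main step is that deleting the edges between $\lceil n^{3/4}\rceil$
equal sectors of the disc turns each count into a sum of independent random
variables. In the Gaussian regimes, the computation that finds the limiting
variance also shows that this deletion is negligible.

The same estimates settle two questions of those authors. The number of isolated
points has a $2\alpha$-stable limit for $\alpha\in(1/2,1)$, and for $\alpha=1$
its standardization tends to a normal law of variance $1/2$.
\end{abstract}

\section{Introduction and main results}

\subsection{Hyperbolic random geometric graphs}

Fix $\alpha\in(1/2,\infty)$ and $\nu\in(0,\infty)$. For an integer $n>\nu$ put
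$R:=2\log(n/\nu)$, and let $\mathcal{D}_R$ be the disc of radius $R$ about the
origin in the hyperbolic plane of curvature $-1$, with distance $d_H$. Let
$\cP:=\cP_{\alpha,n}$ be the Poisson process on $\mathcal{D}_R$ whose intensity
measure in polar coordinates is
\begin{equation}\label{intensity}
\lambda(dr\,d\theta):=\frac{n}{2\pi}\cdot
\frac{\alpha\sinh(\alpha r)}{\cosh(\alpha R)-1}\,dr\,d\theta .
\end{equation}
Its total mass is $n$. Write $p\sim q$ if $0<d_H(p,q)\le R$. The graph
$\mathcal{G}_{\alpha,n}$ that this relation defines on $\cP$ is the Poisson
version of the network model of Krioukov et al.\ \cite{KPKVB}.

The \emph{height} of a point $p$ at radius $r$ is $y(p):=R-r$. A vertex is
\emph{isolated} if it has no neighbour, and \emph{extreme} if it has no
neighbour of smaller height. We denote the numbers of such vertices by $S^{iso}$
and $S^{ext}$.

\subsection{Main results}

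Let $N$ be a standard normal random variable, and put
\[
\beta:=\frac{\nu\alpha}{\pi},\qquad \gamma:=\frac{4\beta}{2\alpha-1}.
\]
The next three theorems are the main results of Fountoulakis and Yukich
\cite[Theorems 1.1--1.3]{FY}, with a factor of $2$ in the constants corrected
(see Remark (i)). Our purpose is to give them a short proof.

\begin{theorem}\label{thm:iso}
For every $\alpha\in(1/2,\infty)$,
\begin{equation}\label{meaniso}
\lim_{n\to\infty}\frac{\E S^{iso}}{n}
=\alpha\int_0^\infty \exp(-\gamma e^{y/2})\,e^{-\alpha y}\,dy,
\end{equation}
and
\begin{equation}\label{variso}
\Var S^{iso}=\begin{cases}
\Theta(n^{3-2\alpha}) & \alpha\in(1/2,1),\\
\Theta(n\log n) & \alpha=1,\\
\Theta(n) & \alpha\in(1,\infty).
\end{cases}
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:ext}
For every $\alpha\in(1/2,\infty)$,
\begin{equation}\label{meanext}
\lim_{n\to\infty}\frac{\E S^{ext}}{n}=\mu:=
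\alpha\int_0^\infty\exp\bigl(-\gamma e^{y/2}(1-e^{(1/2-\alpha)y})\bigr)
e^{-\alpha y}\,dy,
\end{equation}
and $\Var S^{ext}/n\to\sigma^2$, where $\sigma^2$ is given by \eqref{sigma}
below. Both $\mu$ and $\sigma^2$ lie in $(0,\infty)$.
\end{theorem}

\begin{theorem}\label{thm:clt}
The convergence
\begin{equation}\label{clt}
\frac{S-\E S}{\sqrt{\Var S}}\tod N
\end{equation}
holds for $S=S^{ext}$ when $\alpha\in(1/2,\infty)$, and for $S=S^{iso}$ when
$\alpha\in(1,\infty)$. It fails for $S=S^{iso}$ when $\alpha\in(1/2,1)$.
\end{theorem}

Remarks (ii) and (v) of \cite{FY} ask about the limit law of $S^{iso}$ for
$\alpha=1$ and $\alpha<1$. Our estimates answer both questions with little extra
work. This is done in the last section, on which nothing else depends.

\begin{theorem}\label{thm:stable}
Put $\kappa:=2\beta\int_0^\infty\exp(-\gamma e^{y/2})e^{(1/2-\alpha)y}\,dy$.

\noindent{\rm(i)} If $\alpha\in(1/2,1)$, then
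$n^{-1/(2\alpha)}(S^{iso}-\E S^{iso})\tod Z$, where $Z$ is the $2\alpha$-stable
random variable with
\[
\E e^{i\tau Z}=\exp\Bigl(2\alpha\int_0^\infty
(e^{-i\tau\kappa v}-1+i\tau\kappa v)\,v^{-2\alpha-1}\,dv\Bigr),\qquad\tau\in\RR.
\]
{\rm(ii)} If $\alpha=1$, then $\Var S^{iso}/(n\log n)\to2\kappa^2$ and
$(S^{iso}-\E S^{iso})/\sqrt{\Var S^{iso}}\tod N/\sqrt2$.
\end{theorem}

The proof in \cite{FY} truncates the heights, couples $\cP$ with a second Poisson
process, and evaluates the measure of the intersection of two balls case by
case. It uses the Poincar\'e inequality for $\Var S^{iso}$ and stabilization for
$\Var S^{ext}$. Its two central limit theorems rest on the dependency graph bound
of \cite{BR} and the second order Poincar\'e inequality of \cite{LPS}, each
applied on a conditioned probability space.

Two observations allow us to do without these steps. First, the orders in
\eqref{variso} require no information on how two balls intersect. By Fubini's
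theorem the upper bound depends only on the measure of a single ball, and so
does the lower bound obtained by projecting onto a linear statistic. Second, let
$S^*$ be the count after all edges between different sectors are deleted. In the
Gaussian regimes, one application of dominated convergence shows that $\Var S$,
$\Var S^*$ and $\Cov(S,S^*)$, divided by $n$, have the same limit. Hence
$\Var(S-S^*)=o(n)$, and $S^*$ is a sum of i.i.d.\ terms. This argument treats
isolated and extreme points together.

\medskip
\noindent{\bf Remarks.} (i) In \cite{FY} (arXiv version dated November 2, 2020)
the constants $\beta$ and $\gamma$, and the prefactor $\alpha$ in
\eqref{meaniso}, \eqref{meanext} and \eqref{sigma}, are twice as large as here.
Those are the values for the intensity $2\lambda$; the extra factor enters at the
change of variables \eqref{density}. They cannot hold for $\lambda$, since the
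limit in \eqref{meaniso} would then tend to $2$ as $\nu\to0$, whereas
$\E S^{iso}\le n$. The orders of growth and Theorem~\ref{thm:clt} are unaffected.

\smallskip
\noindent(ii) For $\alpha>1$ the proof also shows that $\Var S^{iso}/n$
converges, with limit given by \eqref{sigma}.

\medskip
\noindent{\bf Notation and terminology.} The letters $c,C$ denote positive finite
constants that depend only on $\alpha$ and $\nu$ and may change from line to
line. We assume that $n$ is large; in particular $R\ge3$. Statements about $S$
or $B$ without a superscript apply to both the isolated and the extreme case.

\subsection{Related work on the graph $\mathcal{G}_{\alpha,n}$}

The degrees of $\mathcal{G}_{\alpha,n}$ obey a power law with exponent
$2\alpha+1$ \cite{KPKVB,GPP}, so $\alpha=1$ is the threshold for a finite second
moment. Central limit theorems for sub-tree counts are proved in \cite{OY}.
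Stable limits caused by vertices of high degree were obtained for star and clique
counts by Hirsch, Owada and Tong \cite{HOT}, who also remark that the failure of
\eqref{clt} points to stable laws. Earlier results of this kind for the
age-dependent random connection model are in \cite{HJ,HO}. Trauthwein and Yukich
\cite{TY} prove normal approximation for isolated points in hyperbolic space with
a fixed connection radius, which is a different model.

Several ingredients below are borrowed. The coordinates and the half-plane limit
of Section~\ref{sec:aux} are due to Fountoulakis and M\"uller \cite{FM}, and
Lemma~\ref{lem:angle} is a variant of estimates in \cite{GPP,FM}. The covariance
formula is standard and is also the starting point of \cite{FY}. The idea of
disproving \eqref{clt} by removing the highest points is taken from \cite{FY}.
Approximation by independent blocks goes back to Bernstein \cite{Be}, and
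Lemma~\ref{lem:proj} is the projection onto the first Poisson chaos (see
\cite{LP11}). We prove what we need of all of these. The only results assumed are
basic facts on Poisson processes and classical limit theorems.

\section{Auxiliary results}\label{sec:aux}

\subsection{Mapping $\mathcal{D}_R$ to a cylinder}

We describe a point by $x:=\frac12e^{R/2}\theta$ and $y:=R-r$. Thus $x$ ranges
over a circle of length $\ell:=\pi e^{R/2}=\pi n/\nu$, on which $|x-x'|$ denotes
the shorter arc length, and $y\in[0,R)$ (we ignore the origin). For $p=(x,y)$
and $q=(x',y')$ we always write
\[
w:=e^{y/2},\qquad w':=e^{y'/2},\qquad W:=\max\{w,w'\}.
\]
These numbers lie in $[1,n/\nu]$. Since $n\,d\theta/2\pi=(\nu/\pi)\,dx$, the
intensity \eqref{intensity} becomes
\begin{equation}\label{density}
\lambda(dx\,dy)=\beta e^{-\alpha y}\omega(y)\,dx\,dy,\qquad
\omega(y):=\frac{1-e^{-2\alpha(R-y)}}{(1-e^{-\alpha R})^2}.
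\end{equation}
We shall often use that $\beta\ell=\alpha n$, that $\omega\le C$, that
$\omega\ge c$ on $[0,R-1]$, and that $\omega(y)\to1$ as $R-y\to\infty$.

\subsection{Approximating a hyperbolic ball}

\begin{lemma}\label{lem:angle}
There is a function $\Delta=\Delta_n$ with values in $[0,\ell/2]$ such that
distinct points satisfy $p\sim q$ if and only if $|x-x'|\le\Delta(y,y')$.
Moreover:

\noindent{\rm(i)} $\Delta(y,y')\le2ww'$ for all $y,y'$;

\noindent{\rm(ii)} $\Delta(y,y')\ge w/2$ for all $y$, if $y'\in[1,2]$;

\noindent{\rm(iii)} $\Delta(y,y')/(ww')\to1$ as $R-y-y'\to\infty$.
\end{lemma}

\begin{proof}
Let $r,r'$ be the radii of $p,q$, let $\theta\in[0,\pi]$ be the angle between
them, and put $s:=r+r'-R=R-y-y'$. The law of cosines reads
\[
\cosh d_H(p,q)=\cosh(r-r')+2\sinh r\,\sinh r'\,\sin^2(\theta/2).
\]
So $d_H(p,q)\le R$ if and only if
\[
\sin^2\frac\theta2\le\frac{\cosh R-\cosh(r-r')}{2\sinh r\,\sinh r'}=e^{-s}Q,
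\qquad
Q:=\frac{(1-e^{s-2r})(1-e^{s-2r'})}{(1-e^{-2r})(1-e^{-2r'})}.
\]
Hence $\Delta=e^{R/2}\arcsin\bigl(\min\{1,e^{-s/2}\sqrt Q\}\bigr)$. Note that
$e^{R/2}e^{-s/2}=ww'$ and that $v\le\arcsin v\le2v$ on $[0,1]$.

If $s\ge0$ then $Q\le1$, and if $s<0$ then $1\le e^{-s/2}$. In both cases the
minimum is at most $e^{-s/2}$, which gives (i). If $y'\in[1,2]$, both exponents
in the numerator of $Q$ are at most $|y-y'|-R\le-1$. Then $Q\ge1/4$ and
$\Delta\ge\min\{e^{R/2},ww'/2\}\ge w/2$, which is (ii). Finally $r,r'\ge s$, so
all four exponents in $Q$ are at most $-s$. Thus $Q\to1$ as $s\to\infty$, and
(iii) follows.
\end{proof}

A vertex $p$ is counted by $S$ precisely when $\cP\cap B(p)=\emptyset$, where
\[
B^{iso}(p):=\{q:q\sim p\},\qquad B^{ext}(p):=\{q:q\sim p,\ y'<y\}.
\]

\begin{lemma}\label{lem:balls}
For all $p,q$, with $t:=|x-x'|$, we have
\begin{equation}\label{balls}
\lambda(B(p))\le Cw,\qquad
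\lambda(B(p)\cap B(q))\le CW^{2\alpha}(1+t)^{1-2\alpha}.
\end{equation}
If $t>4W^2$, then $p\not\sim q$ and $B^{ext}(p)\cap B^{ext}(q)=\emptyset$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:angle}(i), for any $v>0$ the points $z\in B(p)$ with
$e^{y(z)/2}\ge v$ have measure at most
\[
Cw\int_{2\log v}^\infty e^{(1/2-\alpha)y''}\,dy''\le Cwv^{1-2\alpha}.
\]
The first bound is the case $v=1$. Any $z\in B(p)\cap B(q)$ satisfies
$t\le4We^{y(z)/2}$, and therefore $1+t\le5We^{y(z)/2}$. The choice $v=(1+t)/(5W)$
gives the second bound. In the extreme case $e^{y(z)/2}\le W$, which forces
$t\le4W^2$. Lastly, $p\sim q$ implies $t\le2W^2$.
\end{proof}

The limiting model lives on $\RR\times[0,\infty)$. Its intensity is
$\lambda_\infty(dx\,dy):=\beta e^{-\alpha y}dx\,dy$, and its sets $B_\infty(p)$
are defined like $B(p)$, with $ww'$ in place of $\Delta(y,y')$. Put
\[
a(y):=a(p):=e^{-\lambda(B(p))},\qquad
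a_\infty(y):=e^{-\lambda_\infty(B_\infty(p))}.
\]
The set $B^{iso}(p)$ has width $2\Delta(y,y')$ at height $y'$. By
Lemma~\ref{lem:angle}(i),(iii) and dominated convergence, for each fixed $y$,
\begin{equation}\label{alimit}
a(y)\to a_\infty(y)=\begin{cases}
\exp(-\gamma w)&\text{for isolated points},\\
\exp(-\gamma w(1-w^{1-2\alpha}))&\text{for extreme points}.
\end{cases}
\end{equation}

\section{Preparing for the proofs of the main results}

We use the Mecke formula \cite[Theorems 4.1 and 4.4]{LP}: for a Poisson process
$\cP$ with finite diffuse intensity $\lambda$ and measurable $F\ge0$,
\[
\E\sum_{p_1,\dots,p_j\in\cP}^{\ne}F(p_1,\dots,p_j,\cP)
=\int\E F(p_1,\dots,p_j,\cP\cup\{p_1,\dots,p_j\})\,
\lambda(dp_1)\cdots\lambda(dp_j),
\]
the sum being over tuples of distinct points. For a measurable family of sets
$B'(p)\not\ni p$, put
\[
S[B']:=\sum_{p\in\cP}\one\{\cP\cap B'(p)=\emptyset\},
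\]
so that $S=S[B]$. The case $j=1$ gives
$\E S[B']=\int e^{-\lambda(B'(p))}\lambda(dp)$.

\subsection{A covariance formula}

Given two such families $B'$ and $B''$, define
\begin{gather*}
u(p,q):=e^{-\lambda(B'(p)\cup B''(q))},\qquad
k(p,q):=\lambda(B'(p)\cap B''(q)),\\
\psi(p,q):=u(p,q)\bigl(\one\{q\notin B'(p),\ p\notin B''(q)\}-e^{-k(p,q)}\bigr).
\end{gather*}
Split the product $S[B']S[B'']$ into its diagonal and off-diagonal terms and
apply the Mecke formula to each. Since
$ue^{-k}=e^{-\lambda(B'(p))}e^{-\lambda(B''(q))}$, subtracting the product of the
means leaves
\begin{equation}\label{cov}
\Cov(S[B'],S[B''])=\int u(p,p)\,\lambda(dp)
+\iint\psi(p,q)\,\lambda(dp)\lambda(dq).
\end{equation}
From $1-e^{-k}\le k$ we get
\begin{equation}\label{psibounds}
|\psi|\le u,\qquad \psi\le uk,\qquad
\psi\ge0\ \text{ when the indicator equals }1.
\end{equation}

Lower bounds on variances will come from the next lemma. Put
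\[
g(z):=\int\one\{z\in B(p)\}\,a(p)\,\lambda(dp),\qquad f:=a-g,\qquad
T:=\sum_{z\in\cP}f(z).
\]
The functions $f$ and $g$ depend only on the height, and we also write $f(y)$
and $g(y)$.

\begin{lemma}\label{lem:proj}
We have $\Var S=\int f^2\,d\lambda+\Var(S-T)$.
\end{lemma}

\begin{proof}
When a point $z$ is added to $\cP$, it is counted with probability $a(z)$. Each
counted point $p$ with $z\in B(p)$ is lost, and the mean number of these is
$g(z)$. Thus $\E[S(\cP\cup\{z\})-S(\cP)]=f(z)$, and the Mecke formula gives
$\Cov(S,T)=\int f^2d\lambda=\Var T$. So $T$ and $S-T$ are uncorrelated.
\end{proof}

\subsection{Cutting the disc into sectors}

Divide the circle into $m:=\lceil n^{3/4}\rceil$ arcs $[jL,(j+1)L)$ of length
$L:=\ell/m$. A \emph{sector} consists of all points whose $x$-coordinate lies in
one of these arcs. Let $B^*(p)$ be the intersection of $B(p)$ with the sector
containing $p$, and put $S^*:=S[B^*]$.

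\begin{lemma}\label{lem:decay}
If each of $B',B''$ is either $B$ or $B^*$, then $u(p,q)\le C\exp(-cW^{1/4})$.
\end{lemma}

\begin{proof}
Suppose $y>2$. By Lemma~\ref{lem:angle}(ii), $B^*(p)$ contains $I\times[1,2]$ for
some arc $I$ of length $\min\{w,L\}/3$. Since $L\ge cn^{1/4}\ge cw^{1/4}$, we get
$\lambda(B(p))\ge\lambda(B^*(p))\ge cw^{1/4}$. Apply this to the higher of $p$
and $q$. If both heights are at most $2$, the claim follows from $u\le1$.
\end{proof}

Let $\psi_\infty$ be defined like $\psi$, using $\lambda_\infty$ and
$B'=B''=B_\infty$. It is the covariance of the scores at two points of the
limiting model. Put
\begin{equation}\label{sigma}
\sigma^2:=\alpha\int_0^\infty a_\infty(y)e^{-\alpha y}dy
+\alpha\beta\int_0^\infty\!\!\int_{\RR}\int_0^\infty
\psi_\infty\bigl((0,y),(t,y')\bigr)e^{-\alpha(y+y')}\,dy'\,dt\,dy .
\end{equation}

\begin{proposition}\label{prop:key}
Let $S=S^{ext}$ and $\alpha>1/2$, or let $S=S^{iso}$ and $\alpha>1$. Then the
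integrals in \eqref{sigma} converge absolutely, and each of $\Var S/n$,
$\Var S^*/n$ and $\Cov(S,S^*)/n$ tends to $\sigma^2$. In particular,
$\Var(S-S^*)=o(n)$.
\end{proposition}

\begin{proof}
Let each of $B',B''$ be either $B$ or $B^*$. Both families are invariant under
rotation by $L$, so in \eqref{cov} we may confine $p$ to the first sector and
multiply by $m$. Write $p=(\zeta L,y)$ and $q=(\zeta L+t,y')$, with
$\zeta\in(0,1)$ and $|t|\le\ell/2$. As $mL\beta=\alpha n$, we find that
$\Cov(S[B'],S[B''])/n$ equals
\begin{equation}\label{scaled}
\alpha\int_0^1\!\!\int_0^R\Bigl[u(p,p)+\beta\int_{-\ell/2}^{\ell/2}\int_0^R
\psi(p,q)\,e^{-\alpha y'}\omega(y')\,dy'\,dt\Bigr]
e^{-\alpha y}\omega(y)\,dy\,d\zeta .
\end{equation}
We apply dominated convergence.

\emph{Convergence.} Fix $\zeta,y,y',t$ with $|t|\ne ww'$. Shift $p$ to $(0,y)$
and identify the circle with $(-\ell/2,\ell/2]$. The sector of $p$ becomes
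$[-\zeta L,(1-\zeta)L)\times[0,R)$. Since $L\to\infty$, it eventually contains
any given point of the half-plane, including $q=(t,y')$. By
Lemma~\ref{lem:angle}(iii), the indicators of $B'(p)$ and $B''(q)$ therefore
converge almost everywhere to those of $B_\infty(p)$ and $B_\infty(q)$, and the
indicator in $\psi$ converges to that in $\psi_\infty$. By
Lemma~\ref{lem:angle}(i), both sets lie in
\[
\{(x'',y''):|x''|\le|t|+2We^{y''/2}\},
\]
which has finite $\lambda_\infty$-measure because $\alpha>1/2$. Hence the
$\lambda$-measures of the two sets, of their union and of their intersection
converge to the corresponding $\lambda_\infty$-measures. This gives
$\psi(p,q)\to\psi_\infty(p,q)$, and in the same way $u(p,p)\to a_\infty(y)$.

\emph{Domination.} We have $u(p,p)\le1$. If $|t|\le4W^2$ we use $|\psi|\le u$.
Otherwise $p\not\sim q$, and \eqref{psibounds} gives
$0\le\psi\le u\,\lambda(B(p)\cap B(q))$. By Lemmas~\ref{lem:balls} and
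\ref{lem:decay},
\[
|\psi(p,q)|\le Ce^{-cW^{1/4}}
\Bigl(\one\{|t|\le4W^2\}+W^{2\alpha}(1+|t|)^{1-2\alpha}\Bigr),
\]
where the second term is absent for extreme points. This bound does not involve
$n$. It is integrable against $e^{-\alpha(y+y')}dy'\,dt\,dy$, because
$\alpha>1$ whenever the second term is present.

So \eqref{scaled} tends to $\sigma^2$ for every choice of $B'$ and $B''$. The
last claim follows from $\Var(S-S^*)=\Var S+\Var S^*-2\Cov(S,S^*)$.
\end{proof}

\section{Proof of Theorem \ref{thm:iso}}

Here $S=S^{iso}$ and $B=B^{iso}$, so that $z\in B(p)$ if and only if $p\in B(z)$.

\subsection{Proof of expectation asymptotics}\label{sec:mean}

By the Mecke formula, $\E S/n=\alpha\int_0^Ra(y)e^{-\alpha y}\omega(y)\,dy$.
Since $a\le1$, the limit \eqref{meaniso} follows from \eqref{alimit} and
dominated convergence.

\subsection{Proof of growth rates for $\Var S^{iso}$}

Take $B'=B''=B$ in \eqref{cov}. Using $\psi\le k$, Fubini's theorem and the first
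bound in \eqref{balls}, we obtain
\begin{equation}\label{upper}
\Var S\le n+\iint k\,d\lambda\,d\lambda=n+\int\lambda(B(z))^2\,\lambda(dz)
\le n+Cn\int_0^Re^{(1-\alpha)y}\,dy .
\end{equation}

For the lower bound, note that $a\ge c$ at heights in $[1,2]$, by \eqref{balls}.
Lemma~\ref{lem:angle}(ii) then shows that $g(p)=\int_{B(p)}a\,d\lambda\ge cw$ for
all $p$. As $a\le1$, there is a constant $y_0$ such that $f(y)^2\ge ce^y$ for
$y\ge y_0$. By Lemma~\ref{lem:proj},
\[
\Var S\ge\int f^2\,d\lambda\ge cn\int_{y_0}^{R-1}e^{(1-\alpha)y}\,dy .
\]
In both bounds the integral over $y$ has order $n^{2-2\alpha}$, $\log n$ or $1$,
according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. This proves \eqref{variso}.
\qed

\section{Proof of Theorem \ref{thm:ext}}

The limit \eqref{meanext} follows from \eqref{alimit} as in
Section~\ref{sec:mean}, and clearly $\mu\in(0,1)$. Proposition~\ref{prop:key}
gives $\Var S^{ext}/n\to\sigma^2<\infty$. It remains to show that $\sigma^2>0$.

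For fixed $y>0$, Lemma~\ref{lem:angle} and dominated convergence, followed by the
substitution $v=e^{y'/2}$, give
\[
g(y)=2\beta\int_y^R\Delta(y,y')a(y')e^{-\alpha y'}\omega(y')\,dy'
\ \to\ g_\infty(y):=4\beta w\int_w^\infty v^{-2\alpha}
e^{-\gamma v(1-v^{1-2\alpha})}\,dv .
\]
Put $\delta:=\gamma(1-w^{1-2\alpha})$, so that $a_\infty(y)=e^{-\delta w}$. The
last integrand is at most $w^{-2\alpha}e^{-\delta v}$, whence
\[
g_\infty(y)\le4\beta\delta^{-1}w^{1-2\alpha}a_\infty(y).
\]
As $y\to\infty$ we have $\delta\to\gamma$ and $w^{1-2\alpha}\to0$. So
$g_\infty(y)<a_\infty(y)$ for all large $y$. By Lemma~\ref{lem:proj} and Fatou's
lemma,
\[
\sigma^2\ge\alpha\int_0^\infty\bigl(a_\infty(y)-g_\infty(y)\bigr)^2
e^{-\alpha y}\,dy>0 .
\]
This completes the proof. \qed

\section{Proof of Theorem \ref{thm:clt}}

\subsection{The central limit theorems}

Let $S$ and $\alpha$ be as in Proposition~\ref{prop:key}. By
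Theorems~\ref{thm:iso} and \ref{thm:ext}, $\sigma^2>0$ in both cases. Write
$S^*=X_1+\dots+X_m$, where $X_j$ is the contribution of the $j$th sector. Each
$X_j$ depends only on the points in its own sector, so the $X_j$ are independent.
Each lies between $0$ and the number of those points, which is Poisson with mean
$n/m\ge1$. Therefore
\[
\sum_{j=1}^m\E(X_j-\E X_j)^4\le Cm(n/m)^4\le Cn^{7/4}
=o\bigl((\Var S^*)^2\bigr).
\]
This is Lyapunov's condition for a triangular array, and so
$(S^*-\E S^*)/\sqrt n\tod\sigma N$. Since $\Var(S-S^*)=o(n)$ and
$\Var S/n\to\sigma^2$, we obtain \eqref{clt}.

\subsection{The regime $\alpha\in(1/2,1)$}

Let $S=S^{iso}$. Choose $\varepsilon>0$ with $2\alpha(1-\varepsilon)>1$, and put
$h:=(1-\varepsilon)R$. Let $S_h$ be the number of isolated vertices in the graph
on $\cP\cap\{y\le h\}$. Then
\[
\PP(S\ne S_h)\le\lambda(\{y>h\})\le Cn^{1-2\alpha(1-\varepsilon)}\to0 .
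\]
The proof of \eqref{upper} applies to the restriction of $\lambda$ to
$\{y\le h\}$. Together with \eqref{variso} it gives
\[
\Var S_h\le n+Cn\int_0^he^{(1-\alpha)y}\,dy
\le Cn^{1+2(1-\alpha)(1-\varepsilon)}=o(\Var S).
\]
By Chebyshev's inequality, $(S-\E S_h)/\sqrt{\Var S}\to0$ in probability. Thus
the left-hand side of \eqref{clt} differs from a deterministic sequence by a term
that tends to $0$ in probability. It cannot have a non-degenerate limit, and so
\eqref{clt} fails. \qed

\section{Proof of Theorem \ref{thm:stable}}

Let $S=S^{iso}$ and $B'=B''=B$. Put $b:=n^{1/(2\alpha)}$ if $\alpha<1$, and
$b:=\sqrt{n\log n}$ if $\alpha=1$.

\subsection{Reduction to the linear statistic $T$}

Since $1-e^{-k}\le ke^{-k}+k^2$, we have $\psi\le a(p)a(q)k+uk^2$. By Fubini's
theorem, the first term has double integral $\int g^2d\lambda$. Moreover
$g\le Cw$ and $f^2\ge g^2-2g$, so $\int f^2d\lambda\ge\int g^2d\lambda-Cn$. Now
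\eqref{cov} and Lemmas~\ref{lem:proj}, \ref{lem:balls} and \ref{lem:decay} yield
\[
\Var(S-T)\le Cn+\iint uk^2\,d\lambda\,d\lambda
\le Cn+Cn\int_0^\ell(1+t)^{2-4\alpha}\,dt .
\]
This is $O(n)$ for $\alpha=1$, and $O((n+n^{4-4\alpha})\log n)$ for $\alpha<1$.
In the latter case $1/\alpha>\max\{1,4-4\alpha\}$. Hence in both cases
\begin{equation}\label{linear}
\Var(S-T)=o(b^2),
\end{equation}
and it suffices to find the limit law of $(T-\E T)/b$.

\subsection{The limit law of $T$}

We have $g(y)=2\beta\int_0^R\Delta(y,y')a(y')e^{-\alpha y'}\omega(y')\,dy'$. By
Lemma~\ref{lem:angle}, \eqref{alimit} and dominated convergence,
\begin{equation}\label{fasymp}
|f(y)|\le Cw,\qquad
f(y)/w\to-\kappa\quad\text{when }y\to\infty\text{ and }R-y\to\infty .
\end{equation}
Put $\varphi(v):=e^{iv}-1-iv$, so that $|\varphi(v)|\le2\min\{|v|,v^2\}$. As $T$
is compound Poisson, for fixed $\tau\in\RR$ we have
$\E e^{i\tau(T-\E T)/b}=e^{J}$, where
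\[
J:=\alpha n\int_0^R\varphi\bigl(\tau f(y)/b\bigr)e^{-\alpha y}\omega(y)\,dy .
\]

Suppose $\alpha<1$. The substitution $e^{y/2}=bv$ gives
\[
J=2\alpha\int_{1/b}^{n/(\nu b)}\varphi\bigl(\tau f(y)/b\bigr)\,\omega(y)\,
v^{-2\alpha-1}\,dv .
\]
For fixed $v$, both $y$ and $R-y$ tend to infinity, so $f(y)/b\to-\kappa v$ and
$\omega(y)\to1$. The integrand is bounded by a constant multiple of
$\min\{v,v^2\}v^{-2\alpha-1}$, which is integrable because $1<2\alpha<2$.
Dominated convergence proves (i).

Suppose $\alpha=1$. By \eqref{fasymp},
\begin{equation}\label{cesaro}
\frac1h\int_0^hf(y)^2e^{-y}\omega(y)\,dy\to\kappa^2
\qquad\text{for }h=R\text{ and for }h=\log n .
\end{equation}
The case $h=R$, with Lemma~\ref{lem:proj} and \eqref{linear}, shows that
$\Var S/b^2\to2\kappa^2$. Heights above $\log n$ contribute
\[
O\Bigl(\frac nb\int_{\log n}^\infty e^{-y/2}\,dy\Bigr)=O(\sqrt n/b)=o(1)
\]
to $J$. At heights below $\log n$ we have $|f|/b\le C/\sqrt{\log n}$, and so
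$\varphi(\tau f/b)=-(1+o(1))\tau^2f^2/(2b^2)$ uniformly. The case $h=\log n$ of
\eqref{cesaro} now gives $J\to-\tau^2\kappa^2/2$. Thus
$(S-\E S)/b\tod\kappa N$, and (ii) follows. \qed

\begin{thebibliography}{99}

\bibitem{BR} P.~Baldi and Y.~Rinott.
On normal approximations of distributions in terms of dependency graphs.
\emph{Ann. Probab.} 17 (1989), 1646--1650.

\bibitem{Be} S.~Bernstein.
Sur l'extension du th\'eor\`eme limite du calcul des probabilit\'es aux sommes de
quantit\'es d\'ependantes. \emph{Math. Ann.} 97 (1927), 1--59.

\bibitem{FM} N.~Fountoulakis and T.~M\"uller.
Law of large numbers for the largest component in a hyperbolic model of complex
networks. \emph{Ann. Appl. Probab.} 28 (2018), 607--650.

\bibitem{FY} N.~Fountoulakis and J.~Yukich.
Limit theory for isolated and extreme points in hyperbolic random geometric
graphs. \emph{Electron. J. Probab.} 25 (2020), no.~141, 1--51. arXiv:1902.03998.

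\bibitem{GPP} L.~Gugelmann, K.~Panagiotou and U.~Peter.
Random hyperbolic graphs: degree sequence and clustering.
In \emph{Proc. ICALP 2012}, Part II, 573--585.

\bibitem{HJ} C.~Hirsch and P.~Juh\'asz.
On the topology of higher-order age-dependent random connection models.
arXiv:2309.11407.

\bibitem{HO} C.~Hirsch and T.~Owada.
Limit theorems under heavy-tailed scenario in the age dependent random connection
models. arXiv:2409.05226.

\bibitem{HOT} C.~Hirsch, T.~Owada and R.~Tong.
Stable and Fr\'echet limit theorem for subgraph functionals in the hyperbolic
random geometric graph. arXiv:2601.12677.

\bibitem{KPKVB} D.~Krioukov, F.~Papadopoulos, M.~Kitsak, A.~Vahdat and
M.~Bogu\~n\'a. Hyperbolic geometry of complex networks.
\emph{Phys. Rev. E} 82 (2010), 036106.

\bibitem{LPS} G.~Last, G.~Peccati and M.~Schulte.
Normal approximation on Poisson spaces: Mehler's formula, second order Poincar\'e
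inequalities and stabilization.
\emph{Probab. Theory Related Fields} 165 (2016), 667--723.

\bibitem{LP11} G.~Last and M.~D.~Penrose.
Poisson process Fock space representation, chaos expansion and covariance
inequalities. \emph{Probab. Theory Related Fields} 150 (2011), 663--690.

\bibitem{LP} G.~Last and M.~D.~Penrose.
\emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{OY} T.~Owada and D.~Yogeshwaran.
Sub-tree counts on hyperbolic random geometric graphs.
\emph{Adv. Appl. Probab.} 54 (2022), 1032--1069.

\bibitem{TY} T.~Trauthwein and J.~E.~Yukich.
Second-order Poincar\'e inequalities and localization on the Poisson space.
arXiv:2605.23292.

\end{thebibliography}

\end{document}
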